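\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\bm}{\mathbf{m}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Monodromy equivalence with arbitrary singularities]{Monodromy Equivalence for Lam\'e-type Equations with Arbitrary Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuo, Liang and Wu (for $n=1$) and Kuo and Liang (for all $n$) found a family of equations with three singularities that is monodromy equivalent, two-to-one, to the Lam\'e equation of index $n$. Here the number, positions and weights of the singularities are arbitrary. A necessary and sufficient numerical criterion for monodromy equivalence is proved. An equivalent family has at most $2n(n+1)$ singularities, and this bound is attained for every $n$ on every torus. The equivalent families are classified completely (i) when one singularity has weight $n$, (ii) when the correspondence is at most two-to-one, and (iii) when $n=1$. The correspondence need not be two-to-one: explicit families of degrees $4$ and $8$ are given.
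\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $\tau$ with $\operatorname{Im}\tau>0$. Put $\omega_1=1$, $\omega_2=\tau$, $\omega_3=1+\tau$, $\Lambda=\Z+\Z\tau$ and $E=\C/\Lambda$. The symbols $\wp,\zeta,\sigma,g_2$ have their usual meaning, and $e_j=\wp(\omega_j/2)$, $\eta_j=2\zeta(\omega_j/2)$.

For an integer $n\geq1$, we compare the classical Lam\'e equation
\begin{equation}\label{Lame}
y''=\bigl[n(n+1)\wp(z)+\tB\bigr]y
\end{equation}
with the generalized Lam\'e-type equation
\begin{equation}\label{GLE}
y''=qy,\qquad q=\sum_{i=1}^{r}\bigl[n_i(n_i+1)\wp(z-p_i)+A_i\zeta(z-p_i)\bigr]+B.
\end{equation}
Here $r\geq1$, the points $p_i$ are distinct in $E$, $\sum A_i=0$, and the \emph{weights} $n_i$ lie in $\frac12\Z_{>0}$. Equation \eqref{GLE} is \emph{apparent} if no solution has a logarithmic singularity. Its local monodromies are then $\pm I$. Hence its monodromy matrices $M_1,M_2$ along loops $\ell_1,\ell_2$ representing $\omega_1,\omega_2$ depend on the choice of loops only through signs. They anticommute if $\sum n_i\notin\Z$, which never happens for \eqref{Lame}. We therefore assume $\sum n_i\in\Z$, so that they commute.

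Fix the $p_i$ and $n_i$. A \emph{family} $V$ is the normalization of an irreducible algebraic curve in the space of apparent parameters $(A_1,\dots,A_r,B)$. By Chou, Wang and Wu \cite{CWW}, this space is itself a curve, so families are just its components. We call $V$ \emph{monodromy equivalent} to \eqref{Lame}$_n$ if there are signs $\varepsilon_1,\varepsilon_2$ and a nonconstant regular function $\tB:V\to\C$ such that, for all but finitely many $v\in V$, the pair $(\varepsilon_1M_1(v),\varepsilon_2M_2(v))$ is conjugate to the monodromy pair of \eqref{Lame} at $\tB(v)$.

\medskip
\noindent\textbf{Theorem A.} (\cite{KLW} for $n=1$; \cite{KL} for all $n$) \textit{Let $2p\notin\Lambda$, and put the weights $n,\frac12,\frac12$ at $0,p,-p$. The non-even family, with its residue at $0$ written as $-2T$, is monodromy equivalent to \eqref{Lame}$_n$, with $\tB=T^2-n(n+1)\wp(p)$.}
\medskip

The monodromy for weight $\frac12$ at each of the four half periods has also been computed, by Fu and Lin \cite{FL}. These results concern special configurations, and lead to the general problem.

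\medskip
\noindent\textbf{Question:} \textit{Among all families, with any singularities and any weights, which are monodromy equivalent to a Lam\'e equation? Is the correspondence always at most two-to-one?}
\medskip

We attach three numbers to $V$. The first is the degree $d$ of $B:V\to\C$. For large $k$, the $d$ points over $B=k^2$ satisfy $A_i=2m_ik+O(1)$ for $d$ distinct vectors $\bm=(m_i)$ with
\[
m_i\in\{-n_i,-n_i+1,\dots,n_i\},\qquad \textstyle\sum m_i=0
\]
(Lemma \ref{ends}). We call these branches the \emph{ends} of $V$. The second number is the average $\bar\kappa$, over the ends, of
\[
\kappa(\bm)=\sum_{i=1}^r\bigl(n_i(n_i+1)-m_i^2\bigr).
\]
The third counts the members of $V$ having a solution that is doubly periodic up to sign. With $\Delta_j=\frac12\operatorname{tr}M_j$, it is
\[
R=\sum_{v\in V}\ \min_{j=1,2}\ord_v(\Delta_j^2-1).
\]
For \eqref{Lame} itself, $(d,\bar\kappa,R)=(1,n(n+1),2n+1)$. Our main result is that these numbers decide monodromy equivalence.

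\begin{theorem}\label{T1}
Every family $V$ satisfies exactly one of the following.
\begin{itemize}
\item[(a)] $R^2\leq4d^2\bar\kappa$. For each $n$, only finitely many members of $V$ have, up to signs, the monodromy of an equation \eqref{Lame}$_n$.
\item[(b)] For some integer $n\geq1$, $R=(2n+1)d$ and $\kappa(\bm)=n(n+1)$ on every end. The family is monodromy equivalent to \eqref{Lame}$_n$, the map $\tB:V\to\C$ is proper of degree $d$, and the conjugacy holds wherever $M_1,M_2$ are not both scalar.
\end{itemize}
In particular, $R\leq d\sqrt{4\bar\kappa+1}$, with equality if and only if $V$ is monodromy equivalent to a Lam\'e equation.
\end{theorem}

Next we keep the term $n(n+1)\wp(z)$ of Theorem A and allow arbitrary further singularities. For $c\in\C$ put $\theta_0=0$, $U_0=n(n+1)\wp+c$, and define
\begin{gather}
U_{j+1}=U_j-\theta_j',\qquad \theta_{j+1}=\theta_j+U_{j+1}'/U_{j+1}\qquad(0\leq j<n),\label{chain}\\
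q_j(z;T)=\bigl(T+\tfrac12\theta_j\bigr)^2+U_j-\tfrac12\theta_j',\qquad T\in\C.\label{qj}
\end{gather}

\begin{theorem}\label{T2}
A family with weight $n$ at $0$ and at least one other singularity is monodromy equivalent to \eqref{Lame}$_n$ if and only if it is \eqref{qj} for some $j\in\{1,\dots,n\}$ and $c\in\C$. Every such pair $(j,c)$ occurs, and $\tB=T^2+c$.
\end{theorem}

Theorem A is the ``if'' part for $j=1$ and $c=-n(n+1)\wp(p)$.

We now drop the condition at $0$. A \emph{pencil} is a potential $q=T^2+2TG(z)+U(z)$ that has the form \eqref{GLE}, with fixed $p_i,n_i$, and is apparent for all $T\in\C$. Let $\mathcal P_c$ be the set of all pencils that are monodromy equivalent to \eqref{Lame}$_n$ with $\tB=T^2+c$. Let $Q_n$ be the monic spectral polynomial of \eqref{Lame}, and consider the $2n$-dimensional variety
\[
\mathcal M_c=\left\{(f,h)\in\C[T]^2:\
\begin{array}{l}f\text{ is monic of degree }2n,\ \deg h<2n,\\ f\text{ divides }Q_n(T^2+c)-h^2\end{array}\right\}.
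\]

\begin{theorem}\label{T3}
Let $n\geq1$.
\begin{itemize}
\item[(i)] If $V$ is monodromy equivalent to \eqref{Lame}$_n$, then
\[
\max n_i\leq n\leq\sum n_i\leq n(n+1),
\]
and $2\sum m_ip_i\in\Lambda$ on every end. In particular, $r\leq2n(n+1)$.
\item[(ii)] Such a family has $d\leq2$ if and only if it is swept out by a pencil in some $\mathcal P_c$. For every $c\in\C$ and $z_0\in E$, the pencils in $\mathcal P_c$ that are regular at $z_0$ are in bijection with $\mathcal M_c$, by the map \eqref{data} below.
\item[(iii)] Outside a subvariety of $\mathcal M_c$ of dimension less than $2n$, the pencil has exactly $2n(n+1)$ singularities, all of weight $\frac12$.
\end{itemize}
\end{theorem}

One might expect the pencils to exhaust all equivalences. They do not. For $n=1,2,3$, put the weight $n/2$ at four distinct points $p_1,\dots,p_4$, and let
\begin{equation}\label{four}
q=\tB+\sum_{l=1}^nT_lH_l(z)+U(z),\qquad T_l^2=\tB-c_l\quad(1\leq l\leq n),
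\end{equation}
with the following data.

\smallskip
\noindent\textbf{Case $n=1$.} The points satisfy $p_1+p_2=p_3+p_4$ in $\C$, and
\begin{gather*}
H_1=\zeta(z-p_1)+\zeta(z-p_2)-\zeta(z-p_3)-\zeta(z-p_4),\\
U=\tfrac14H_1^2+\tfrac12\sum\wp(z-p_i),\qquad c_1=-\wp(p_1-p_3)-\wp(p_1-p_4).
\end{gather*}
\textbf{Case $n=2$.} The points are $0,\omega,p,p+\omega$, where $\omega$ is a nonzero half period and $2p\neq\omega$ in $E$. With $\chi(z)=\zeta(z)-\zeta(z-\omega)-\zeta(\omega)$,
\begin{gather*}
H_{1,2}=\chi(z)\pm\chi(z-p),\qquad U=2\sum\wp(z-p_i)+\wp(\omega),\\
c_{1,2}=-2\chi(p)^2\mp2\chi'(p).
\end{gather*}
\textbf{Case $n=3$.} The points are $0,\omega_1/2,\omega_2/2,\omega_3/2$, and
\[
H_l=2\sqrt{\wp(2z)-e_l}=z^{-1}-2e_lz+O(z^3),\quad U=15\wp(2z),\quad c_l=6e_l.
\]

\begin{theorem}\label{T4}
In each case, \eqref{four} is a family of degree $d=2^n$ that is monodromy equivalent to \eqref{Lame}$_n$ with the same $\tB$. For $n=3$ its parameter curve has genus one.
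\end{theorem}

For the index treated in \cite{KLW}, the Question is thus answered in full.

\begin{corollary}\label{C1}
Up to translation, the families monodromy equivalent to $y''=(2\wp+\tB)y$ are this equation itself, the families \eqref{qj} with $n=j=1$, and the families \eqref{four} with $n=1$.
\end{corollary}

\begin{remark}
For $n\geq2$, the families with $d>2$ are characterized by Theorem \ref{T1}, but we do not have a list of them. We do not know whether any exist for $n\geq4$.
\end{remark}

Several ideas come from earlier work. The description of the ends is taken from \cite{CWW}. Bounding a spectral curve by counting intersections at two-torsion points is the method of Treibich and Verdier \cite{TV}; see \cite{Tr} for its extension to the nonlinear Schr\"odinger and Toda cases. We apply it to the polynomial behind the pre-modular form of Lin and Wang \cite{LW}. The recursion \eqref{chain} is the classical Laplace--Darboux (Toda) chain, and a first-order Darboux-type operator for Theorem A is given in \cite{KL}. Pencils are scalar forms of AKNS systems, whose elliptic finite-gap potentials are characterized in \cite{GW2}. The pairs $(f,h)$ are Jacobi--Mumford coordinates \cite{Mu}.

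\medskip
\textbf{Organization of the Paper:}
\begin{itemize}
\item Section \ref{S2} records the consequences for spectral sets and cone spherical metrics.
\item Section \ref{S3} constructs the spectral curve of an arbitrary family and studies it at infinity, both away from and near a singularity.
\item Section \ref{S4} proves Theorems \ref{T1}--\ref{T4} and Corollary \ref{C1}.
\end{itemize}

\section{Finite-Gap Structure and Cone Spherical Metrics}\label{S2}

Let $V$ be monodromy equivalent to \eqref{Lame}$_n$. The spectral sets $\tilde\sigma_j$ of \eqref{Lame} are finite unions of analytic arcs \cite{GW1}. Those of $V$ are
\[
\sigma_j:=\Delta_j^{-1}([-1,1])=\tB^{-1}(\tilde\sigma_j),\qquad j=1,2.
\]
Since $\tB$ is a finite map, they are also finite unions of analytic arcs.

By Liouville's formula (see \cite{CLW,FL}), the curvature equation
\begin{equation}\label{PDE}
\Delta u+e^u=8\pi\sum n_i\delta_{p_i}\quad\text{on }E
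\end{equation}
is solvable if and only if some apparent equation \eqref{GLE} has unitary monodromy up to conjugation.

\begin{corollary}
Suppose $\Delta u+e^u=8\pi n\delta_0$ is solvable on $E$. Then \eqref{PDE} is solvable for the points and weights of every family monodromy equivalent to \eqref{Lame}$_n$. In particular, each configuration of $2n(n+1)$ points in Theorem \ref{T3}(iii) carries a spherical metric with all cone angles equal to $4\pi$.
\end{corollary}

\begin{proof}
The map $\tB$ is onto, so it takes a value at which \eqref{Lame} has unitary monodromy. By Theorem \ref{T1}(b), the monodromy at a preimage is, up to signs, conjugate to it or trivial.
\end{proof}

\section{Spectral Theory}\label{S3}

\subsection{The Ends of a Family}
Let $p$ have weight $\nu$, where a regular point has weight $0$. With $x=z-p$, write
\begin{equation}\label{local}
q=\nu(\nu+1)x^{-2}+\sum_{l\geq1}b_lx^{l-2}.
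\end{equation}
By the Frobenius method, $p$ is apparent if and only if a polynomial $P_\nu(b_1,\dots,b_{2\nu+1})$ vanishes. It is monic in $b_1$, and homogeneous of degree $2\nu+1$ when $b_l$ has degree $l$. In particular,
\begin{equation}\label{P}
\begin{gathered}
P_{1/2}=b_1^2-b_2,\qquad P_1=b_1^3-4b_1b_2+4b_3,\\
P_{3/2}=(b_1^2-b_2)(b_1^2-9b_2)+24b_1b_3-36b_4.
\end{gathered}
\end{equation}
For $m\in\{-\nu,\dots,\nu\}$, the Whittaker equation
\begin{equation}\label{Wh}
y_{\xi\xi}=\bigl[\nu(\nu+1)\xi^{-2}+2m\xi^{-1}+1\bigr]y
\end{equation}
has the solutions $e^{\pm\xi}\xi^{\pm m}S_{\pm m}(\pm\xi)$, where
\[
S_m(\xi)=\sum_{l=0}^{\nu+m}a_l\xi^{-l},\quad a_0=1,\quad a_{l+1}=\frac{(l-m-\nu)(l-m+\nu+1)}{2(l+1)}a_l.
\]
So \eqref{Wh} is apparent, and $P_\nu(b_1,k^2,0,\dots,0)=\prod_m(b_1-2mk)$. The product of the two solutions is $\psi_m=1+\dots+C(\nu,m)\xi^{-2\nu}$, where
\begin{equation}\label{C}
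C(\nu,m)=(-1)^{\nu+m}\,2^{-2\nu}(2\nu)!\binom{2\nu}{\nu+m}.
\end{equation}

\begin{lemma}[cf.\ \cite{CWW}]\label{ends}
The map $B:V\to\C$ is proper. For large $k$, the points over $B=k^2$ are given by convergent Laurent series $A_i=2m_ik+O(1)$, for $d$ distinct vectors $\bm$. These vectors are permuted by $\bm\mapsto-\bm$, and any one of them determines $V$.
\end{lemma}

\begin{proof}
Let $K=\max(|A_1|,\dots,|A_r|,|k|)\to\infty$ on $V$. At $p_i$ we have $b_1=A_i$, $b_2=k^2+O(K)$, and $b_l=O(K)$ for $l\geq3$. Hence $\prod_m(A_i-2mk)=O(K^{2n_i})$, so one factor is $o(K)$. Thus $K=O(|k|)$, and $(A_i/k)$ is close to some vector $2\bm$. In the variables $A_i/k$ and $1/k$, the apparentness conditions read
\[
\prod_m(A_i/k-2m)+k^{-1}\cdot(\text{polynomial})=0,\qquad 1\leq i\leq r.
\]
By the implicit function theorem they have exactly one solution near each $2\bm$, holomorphic in $1/k$. The lemma follows, the symmetry being $k\mapsto-k$.
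\end{proof}

\subsection{The Spectral Curve}
The traceless endomorphisms of the solution space of $y''=qy$ are the maps $X_\Phi:y\mapsto\Phi y'-\frac12\Phi'y$, where
\begin{equation}\label{third}
\Phi'''-4q\Phi'-2q'\Phi=0.
\end{equation}
They satisfy $X_\Phi^2=Q$, where $Q=\frac14\Phi'^2-\frac12\Phi\Phi''+q\Phi^2$ does not depend on $z$. Moreover, $X_\Phi$ commutes with $M_1,M_2$ exactly when $\Phi$ is elliptic. Since $M_1,M_2$ commute, a nonzero elliptic solution exists for every $v$. It is unique up to a factor unless both matrices are scalar.

Elliptic solutions lie in the finite-dimensional space $\mathcal H$ of elliptic functions with poles of order at most $2n_i$ at $p_i$. By linear algebra over $\C(V)$, there is a nonzero solution $\Phi(z;v)$ that is rational in $v$. On an end it is a convergent Laurent series in $1/k$ with coefficients in $\mathcal H$. By \eqref{third}, its leading coefficient is constant in $z$. So $Q\sim k^2\Phi^2$, and $Q\not\equiv0$.

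The \emph{spectral curve} $\Gamma$ is the smooth compact model of the double cover $w^2=Q$ of $V$. It may have two components. Let $P\mapsto P^*$ be its involution, and $\Gamma^\circ$ the part over $V$. The remaining points $\infty_\bm$ correspond to the ends. At $\infty_\bm$, a local parameter is $1/k$, and $w/\Phi=k+O(1)$. The function
\[
\phi=\bigl(w+\tfrac12\Phi'\bigr)/\Phi
\]
solves $\phi'+\phi^2=q$. The Baker--Akhiezer function $\exp\int\phi$ is an eigenvector of $X_\Phi$ with eigenvalue $w$. Its multipliers $\lambda_j=\exp\int_{\ell_j}\phi$ are eigenvalues of $M_j$, so they extend holomorphically to $\Gamma^\circ$. They satisfy $\lambda_j(P^*)=\lambda_j(P)^{-1}$. Since $4(\Delta_j^2-1)=(\lambda_j-\lambda_j^{-1})^2$, we have
\begin{equation}\label{R}
R=\sum_{P\in\Gamma^\circ}\varrho(P),\qquad \varrho(P):=\min_j\ord_P(\lambda_j^2-1).
\end{equation}

Define $\alpha,\beta$ locally by
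\[
\log\lambda_j=\beta\omega_j-\alpha\eta_j,\qquad j=1,2.
\]
By the Legendre relation, $(\alpha,\beta)$ is well defined modulo the lattice $L$ spanned by $(\omega_1,\eta_1)$ and $(\omega_2,\eta_2)$. Sign changes of $\lambda_1,\lambda_2$ correspond to translations by $\frac12L$.

\begin{lemma}\label{inf}
Near $\infty_\bm$, write $q=k^2+2kG+U+O(1/k)$. Then
\begin{equation}\label{gamma}
U-G'-G^2=\sum\bigl(n_i(n_i+1)+m_i-m_i^2\bigr)\wp(z-p_i)+\gamma
\end{equation}
for a constant $\gamma$, and
\[
\alpha=\alpha_\bm+\frac{\kappa(\bm)}{2k}+O(k^{-2}),\qquad \beta=k+\beta_\bm+\frac{\gamma}{2k}+O(k^{-2}).
\]
Here $\beta_\bm\omega_j-\alpha_\bm\eta_j=\int_{\ell_j}G$, and $\alpha_\bm\equiv\sum m_ip_i$ modulo $\frac12\Lambda$. These formulas remain valid if $k$ is replaced by a meromorphic function $k+O(1)$. The map $\alpha:\Gamma\to E$ is nonconstant on each component and has total degree $d\bar\kappa/2$.
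\end{lemma}

\begin{proof}
Away from the $p_i$, the function $\phi$ is a locally uniformly convergent Laurent series in $1/k$ starting with $k$. The Riccati equation gives
\[
\phi=k+G+\frac{U-G'-G^2}{2k}+O(k^{-2}),
\]
where $G=\sum m_i\zeta(z-p_i)+\text{const}$. The integral of $\phi$ over a small fixed circle about $p_i$ lies in $\pi i\Z$, so it does not depend on $k$. Hence $U-G'-G^2$ has no residues, which proves \eqref{gamma}. Integrating over $\ell_j$ gives the expansions, because $\int_{\ell_j}\wp=-\eta_j$ and
\[
\int_{\ell_j}\sum m_i\zeta(z-p_i)\,dz\equiv-\eta_j\sum m_ip_i\pmod{\pi i\Z}.
\]
As $\kappa(\bm)>0$, the map $\alpha$ is nonconstant near each $\infty_\bm$. The form $(\zeta(\alpha)-\beta)\,d\alpha$ is single-valued and meromorphic on $\Gamma$. Its residues add up to $\deg\alpha-\frac12\sum_\bm\kappa(\bm)$, which must vanish.
\end{proof}

We mark the objects attached to \eqref{Lame} with a tilde, and write $\Gamma_n$ for its spectral curve. Classically (\cite[\S23.7]{WW}, \cite{CLW}), $\tilde\Phi$ can be taken to be a polynomial in $\tB$ and $\wp$, monic of degree $n$ in $\tB$, whose leading coefficient in $\wp$ is a nonzero constant. Then $\tilde X^2=Q_n(\tB)$ is monic of degree $2n+1$. Put $N=n(n+1)/2$ and $\tilde k^2=\tB$. By Lemma \ref{inf}, $\tilde\alpha$ has degree $N$, and at the only point at infinity
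\begin{equation}\label{Lameinf}
\tilde\alpha=N/\tilde k+O(\tilde k^{-2}),\qquad\tilde\beta=\tilde k+O(\tilde k^{-2}).
\end{equation}

\begin{lemma}\label{LameL}
We have $\tilde M_j=\tilde\Delta_j+s_j\tilde X$, where $s_1,s_2$ are entire functions of $\tB$ without common zeros. Hence $\tilde R=2n+1$. Moreover, the map $J=(\tilde\alpha,\zeta(\tilde\alpha)-\tilde\beta):\Gamma_n\to E\times\mathbb P^1$ is birational onto its image.
\end{lemma}

\begin{proof}
The traceless matrix $\tilde X$ never vanishes, so its commutant is spanned by $I$ and $\tilde X$. This gives $s_j$. At a common zero of $s_1,s_2$, the solution with exponent $n+1$ at $0$ would be doubly periodic up to sign. It would then be entire and bounded, hence zero, which is absurd. Now $\tilde\Delta_j^2-1=s_j^2Q_n$ gives $\tilde R=2n+1$.

By \eqref{Lameinf}, exactly one of the $N$ points over a small value of $\tilde\alpha$ lies near infinity. There $\tilde\beta$ is large, while it stays bounded at the others. So $J$ has degree one onto its image.
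\end{proof}

\subsection{Behavior near a Singularity}
In this subsection $V$ may also be the parameter line of a pencil, with the two ends $k=\pm T+O(1)$. (This line is a family unless $G$ is constant.) Fix $p$ of weight $\nu\geq0$, and use the notation \eqref{local}. Let $m$ be the entry of $\bm$ at $p$, with $m=0$ if $\nu=0$. Let $f(v)$ be the coefficient of $x^{-2\nu}$ in $\Phi$.

\begin{lemma}\label{loc}
Near $\infty_\bm$, put $\mu=\sqrt{b_2}=k+O(1)$. Then
\begin{equation}\label{f}
b_1=2m\mu+O(k^{-1}),\qquad f=C(\nu,m)\,w\,\mu^{-2\nu-1}\bigl(1+O(k^{-2})\bigr).
\end{equation}
The Baker--Akhiezer function can be normalized as $Y=x^{-\nu}(1+O(x))$, and then $Y=O(k^{\nu+m}e^{kx})$ for each fixed small $x\neq0$.
\end{lemma}

\begin{proof}
We have $b_l/\mu^l=O(k^{-2})$ for $l\geq3$, and $2m$ is a simple root of $P_\nu(\cdot,1,0,\dots,0)$. This gives the first formula. Consequently, in the variable $\xi=\mu x$, the potential $q/\mu^2$ is that of \eqref{Wh} up to $O(\mu^{-2})$, locally uniformly for $\xi\neq0$.

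Write $\Psi=\mu\Phi/w=\sum_{l\geq0}\Psi_l\mu^{-l}$, with $\Psi_l\in\mathcal H$ and $\Psi_0=1$. Write also $q=\mu^2+\sum_{i\geq1}u_i\mu^{2-i}$. The pole of $u_i$ at $p$ has order at most $i$. By \eqref{third},
\[
4\Psi_l'=\Psi_{l-2}'''-\sum_{i=1}^{l}\bigl(4u_i\Psi_{l-i}'+2u_i'\Psi_{l-i}\bigr).
\]
By induction, the pole of $\Psi_l$ at $p$ has order at most $l$. Hence
\[
\Psi=\Psi^{[0]}(\xi)+\mu^{-1}\Psi^{[1]}(\xi)+O(\mu^{-2}),
\]
where $\Psi^{[0]},\Psi^{[1]}$ are polynomials in $1/\xi$, and $\Psi^{[0]}$ has constant term $1$. Both solve equation \eqref{third} for the potential \eqref{Wh}. Its exponents at $0$ are $-2\nu,1,2\nu+2$, so its solutions in $\C[1/\xi]$ are the multiples of $\psi_m$. Thus $\Psi=(1+t/\mu)\psi_m+O(\mu^{-2})$ for a constant $t$. The quantity $Q$, formed from $\Psi$ and $q/\mu^2$ in the variable $\xi$, equals $1$ identically. Therefore $t=0$. Comparing coefficients of $\xi^{-2\nu}$ gives the second formula.

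Since $f\neq0$ for large $k$, the residue of $\phi$ at $p$ is $-\nu$, so $Y$ can be normalized as stated. In a small fixed disc, $x^{2\nu}\Psi\to x^{2\nu}$, so $\Phi$ has $2\nu$ zeros there. Since $\Psi\to\psi_m$ in the variable $\xi$, each has size comparable to $1/|k|$. The zeros $x_l$ of $Y$ are among them. The integral of $\phi$ over the boundary is $2\pi im$, so there are $\nu+m$ of these zeros. The function $\phi-k+\nu/x-\sum(x-x_l)^{-1}$ is holomorphic in the disc and bounded on its boundary, uniformly in $k$. By the maximum principle,
\[
Y=x^{-\nu}\prod_l(1-x/x_l)\,e^{kx+O(1)}.\qedhere
\]
\end{proof}

We say that $\Phi$ is \emph{$n$-normalized} if it is regular on $V$ and, for some regular function $\tB$ and on every end,
\begin{equation}\label{norm}
Q=Q_n(\tB),\qquad\tB=k^2+O(k),\qquad\Phi=k^{2n}+O(k^{2n-1}).
\end{equation}
Take the Frobenius solutions $y_1=x^{-\nu}(1+\cdots)$, with no $x^{\nu+1}$ term, and $y_2=x^{\nu+1}(1+\cdots)$. They are holomorphic in $v$. The entries of $X_\Phi$ in this basis are polynomials in the Laurent coefficients of $q$ and $\Phi$. Define $h$ by
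\begin{equation}\label{h}
X_\Phi y_2=(2\nu+1)fy_1+hy_2.
\end{equation}
Since $X_\Phi^2=Q$, the function $f$ divides $Q-h^2$. If $\nu=0$, then $f=\Phi(p)$ and $h=\frac12\Phi'(p)$. These local data determine the whole potential.

\begin{lemma}\label{uniq}
Let $\hat q$ be a pencil, evaluated at a regular function $T$ on $V$. Suppose $q$ and $\hat q$ have $n$-normalized solutions, both with $\tB=T^2+c$. Suppose that at $p$ they have the same weight, the same $m$ on each end, the same $f$, and the same $h$ modulo $f$. Then $q=\hat q$.
\end{lemma}

\begin{proof}
After adding a regular multiple of $\hat y_2$ to $\hat y_1$, we may assume $h=\hat h$. The vector $(X_\Phi+w)y_2$ has eigenvalue $w$, so
\[
Y(P)=y_1+\frac{h+w}{(2\nu+1)f}\,y_2,
\]
and likewise for $\hat Y$. Hence
\[
Y(P)\hat Y(P^*)-Y(P^*)\hat Y(P)=\frac{2w}{(2\nu+1)f}\,(y_2\hat y_1-y_1\hat y_2).
\]
Fix a small $x\neq0$. The involution changes $(k,m)$ into $(-k,-m)$, and $\hat k=k+O(1)$. By Lemma \ref{loc}, the left side is $O(k^{2\nu})$, while $w/f$ has exact order $k^{2\nu+1}$. So the holomorphic function $y_2\hat y_1-y_1\hat y_2$ on $V$ tends to zero on every end, and vanishes. Thus $y_2/y_1=\hat y_2/\hat y_1$. Taking Schwarzian derivatives gives $q=\hat q$.
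\end{proof}

\section{Monodromy Theory and The Proofs}\label{S4}

\subsection{The Numerical Criterion}
For $n\geq1$, define a function on $\C^2$ by
\[
\Theta_n(a,b)=\sigma(a)\prod_{P}\bigl(b-\tilde\beta(P)\bigr).
\]
The product runs over the $N$ points of $\Gamma_n$ above $a\in E$, with multiplicity, and the branch is chosen so that $\tilde\alpha(P)=a$. Put also $\Theta_0=\sigma(a)$, with $N=0$. By \eqref{Lameinf}, $\Theta_n$ is entire. It is a polynomial of degree $N$ in $b$, and $\Theta_n/\sigma(a)$ is $L$-periodic.

\begin{lemma}\label{mult}
For $n\geq0$, the multiplicities of $\Theta_n$ at the four points of $\frac12L/L$ add up to at least $2n+1$.
\end{lemma}

\begin{proof}
This is clear for $n=0$. Let $n\geq1$, and let $(a,b)$ lie within distance $t$ of $(a_0,b_0)\in\frac12L$. Take $P\in\Gamma_n^\circ$ with $(\tilde\alpha,\tilde\beta)(P)=(a_0,b_0)$. Both $\tilde\alpha-a_0$ and $\tilde\beta-b_0$ vanish at $P$ to order at least $\varrho(P)$. Let $e$ be the order of the first. Then $e$ factors of the product come from points near $P$, and each is $O(t^{\varrho(P)/e})$. The product of $\sigma(a)$ and the factors not arising from any such $P$ is bounded. So the multiplicity at $(a_0,b_0)$ is at least the sum of these $\varrho(P)$. Now use \eqref{R} and $\tilde R=2n+1$.
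\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $n\geq0$ and $(a,b)\in\frac12L/L$, consider $\Theta_n(\alpha+a,\beta+b)$ on $\Gamma$. Its quotient by $\sigma(\alpha+a)$ is a meromorphic function on $\Gamma$.

\textbf{Case 1.} \emph{None of these functions vanishes identically on a component.} Each $\Theta_n(\alpha+a,\beta+b)$ has poles of order at most $N$ at the $d$ points $\infty_\bm$. So it has at most $\deg\alpha+dN$ zeros on $\Gamma^\circ$. Every member of $V$ with the monodromy of \eqref{Lame}$_n$, up to signs, gives a zero of one of the four functions. This proves the finiteness in (a).

By Lemma \ref{mult}, the product of the four functions vanishes to order at least $(2n+1)\varrho(P)$ at each $P\in\Gamma^\circ$. With $x=2n+1$, Lemma \ref{inf} yields
\[
xR\leq4(\deg\alpha+dN)=2d\bar\kappa+\tfrac12d(x^2-1).
\]
Hence $R$ is finite, and
\[
(R/d)^2\leq4\bar\kappa-1+(R/d-x)^2.
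\]
Choosing a positive odd integer $x$ with $|R/d-x|\leq1$, we obtain (a).

\textbf{Case 2.} \emph{Some $\Theta_n(\alpha+a,\beta+b)$ vanishes on a component.} Then $n\geq1$, since $\alpha$ is nonconstant. Let $\varepsilon_1,\varepsilon_2$ be the signs corresponding to $(a,b)$. The map $(\alpha+a,\zeta(\alpha+a)-\beta-b)$ sends this component into $J(\Gamma_n)$. By Lemma \ref{LameL}, it lifts to a holomorphic map $\pi$ into $\Gamma_n$ with
\[
\tilde\lambda_j\circ\pi=\varepsilon_j\lambda_j,\qquad j=1,2.
\]
If $\Gamma$ is connected, the birationality of $J$ gives $\pi(P^*)=\pi(P)^*$. Otherwise we use this identity to define $\pi$ on the other component.

On both curves, the poles of $\beta$ are exactly the points at infinity. So $\pi^{-1}(\infty)$ consists of the points $\infty_\bm$. Comparing Lemma \ref{inf} with \eqref{Lameinf}, we find
\begin{equation}\label{compare}
\tilde k\circ\pi=k+O(1),\qquad\kappa(\bm)=n(n+1),\qquad\sum m_ip_i\in\tfrac12\Lambda.
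\end{equation}
Thus $\tB\circ\pi$ descends to a regular function $\tB=k^2+O(k)$ on $V$, proper of degree $d$.

Multiply $\Phi$ by $(\tilde w\circ\pi)/w\in\C(V)$, so that $w=\tilde w\circ\pi$. Testing on the two Baker--Akhiezer functions, we get, for generic $v$,
\begin{equation}\label{MX}
\varepsilon_jM_j=\tilde\Delta_j(\tB)+s_j(\tB)X_\Phi,\qquad j=1,2.
\end{equation}
Since $s_1,s_2$ have no common zero, $X_\Phi$ is holomorphic on $V$. Hence $\Phi$ is $n$-normalized, and \eqref{MX} holds everywhere. Nonzero traceless $2\times2$ matrices with the same square are conjugate. So the monodromy pairs are conjugate wherever $X_\Phi\neq0$, that is, wherever $M_1,M_2$ are not both scalar. The exceptions lie among the finitely many zeros of $Q_n(\tB)$. Finally, $\Delta_j^2-1=s_j^2Q_n(\tB)$ gives $R=(2n+1)d$. This proves (b).

In case (b) we have $R^2=d^2(4\bar\kappa+1)$, so the two cases exclude each other.
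\end{proof}

The signs and the function $\tB$ of an equivalence are unique. Indeed, two choices of signs give two maps $\pi$, and by \eqref{compare} the difference of the two functions $\tilde k\circ\pi$ has a finite limit $t$ on an end. By \eqref{Lameinf}, $t\omega_j\in\pi i\Z$ for $j=1,2$. So $t=0$ and the signs agree. The birationality of $J$ then determines $\tB$.

\subsection{Correspondences of Degree Two}
Equivalences will be constructed by the following lemma.

\begin{lemma}\label{gauge}
Let $q=T^2+2TG+U$, with $G,U$ elliptic, and let $F\not\equiv0$ be elliptic. Suppose that, for all but finitely many $T$, there are elliptic functions $a,b$ such that $\psi\mapsto(a\psi+b\psi')/\sqrt F$ maps the solutions of \eqref{Lame} with $\tB=T^2+c$ bijectively to those of $y''=qy$. Then $q\in\mathcal P_c$.
\end{lemma}

\begin{proof}
For such $T$, every solution is a meromorphic function divided by $\sqrt F$. So every singularity is regular and apparent, with exponents $-\nu,\nu+1$ for some $\nu\in\frac12\Z_{>0}$. The coefficient $\nu(\nu+1)$ is affine in $T$ and takes discrete values, so it is constant. Apparentness is a closed condition, so it holds for all $T$. The monodromy is that of \eqref{Lame}, multiplied by the signs of $\sqrt F$. In particular $q$ is not constant in $z$, since $\tilde\alpha$ is nonconstant.
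\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By induction, for $0\leq j\leq n$, the function $U_j$ is even, $\theta_j$ is odd, and
\[
U_j=\frac{n(n+1)-j(j-1)}{z^2}+O(1),\qquad\theta_j=-\frac{2j}{z}+O(z).
\]
So $U_j\not\equiv0$, the recursion is well defined, and
\begin{equation}\label{qj0}
q_j=n(n+1)z^{-2}-2jTz^{-1}+O(1).
\end{equation}
Consider the equations
\begin{equation}\label{Ej}
(\partial_z-T-\theta_j)(\partial_z+T)\varphi_j=U_j\varphi_j.
\end{equation}
For $j=0$ this is \eqref{Lame} with $\tB=T^2+c$. Given a solution $\varphi_j$, put $\varphi_{j+1}=(\partial_z-T-\theta_j)\varphi_j$. Commuting the two factors gives
\[
(\partial_z+T)\varphi_{j+1}=U_{j+1}\varphi_j.
\]
So $\varphi_j\mapsto\varphi_{j+1}$ is injective. Applying $\partial_z-T-\theta_{j+1}$ shows that $\varphi_{j+1}$ solves \eqref{Ej}$_{j+1}$. The substitution $y=\varphi_j/\sqrt{U_1\cdots U_j}$ turns \eqref{Ej} into $y''=q_jy$. By Lemma \ref{gauge}, $q_j\in\mathcal P_c$. For $j\geq1$ it has further singularities, because its residues add up to zero.

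Conversely, let $V$ be monodromy equivalent to \eqref{Lame}$_n$, with weight $n$ at $0$. Apply Lemma \ref{loc} at $p=0$ to the $n$-normalized $\Phi$. The regular function $f$ tends to $C(n,m)$ on each end, so it is a nonzero constant. By \eqref{C}, the integer $j=|m|$ is the same on all ends. Any other singularity contributes a positive amount to $\kappa(\bm)=n(n+1)$, so $j\geq1$.

Since $f=C(n,m)$ exactly, squaring the second formula in \eqref{f} gives
\[
b_2^{2n+1}=Q_n(\tB)\bigl(1+O(k^{-2})\bigr)=\tB^{2n+1}\bigl(1+O(k^{-2})\bigr).
\]
As $b_2/\tB\to1$, it follows that $\tB=b_2+O(1)$. Put $T=-b_1/(2j)$. The first formula in \eqref{f} gives $T^2=b_2+O(1)$. So the regular function $\tB-T^2$ is bounded, and equals a constant $c$.

By \eqref{qj0}, $q$ and $q_j(z;T(v))$ have the same weight and the same residue at $0$. So they have the same $m$ on each end, and the same constant $f$. The condition on $h$ is void, since $f$ is a unit. Lemma \ref{uniq} gives $q=q_j(z;T(v))$.
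\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) At $p_i$, the regular function $f$ has exact order $k^{2n-2n_i}$ on every end, by \eqref{f}. It cannot tend to zero on all ends, so $n_i\leq n$. Put $s=\sum n_i$. Since $|m_i|\leq n_i$,
\[
s\leq\kappa(\bm)\leq\sum n_i(n_i+1)\leq s(s+1).
\]
The remaining assertions follow from \eqref{compare}.

(ii) If $d=1$, the only end is $\bm=0$. The $A_i$ and $B-\tB$ are then constant, and we substitute $\tB=T^2+c$. If $d=2$, the ends are $\pm\bm\neq0$, and they belong to a single puncture of $V$. Some $A_i$ has a simple pole there, so $V\cong\C$. In a suitable coordinate $T$ we have $\tB=T^2+c$, the $A_i$ are affine, and $B$ is monic quadratic. Conversely, a pencil clearly sweeps out a family with $d\leq2$.

For $q\in\mathcal P_c$ regular at $z_0$, let $\Phi$ be its $n$-normalized solution, and put
\begin{equation}\label{data}
(f,h)=\bigl(\Phi(z_0;T),\tfrac12\Phi'(z_0;T)\bigr)\in\mathcal M_c.
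\end{equation}
This map is injective, by Lemma \ref{uniq} with $\nu=0$. To prove that it is onto, take $(f,h)\in\mathcal M_c$. Translations preserve $\mathcal P_c$, so we may assume $z_0\notin\Lambda$. Let $(f_0,h_0)$ be the data \eqref{data} of the Lam\'e potential $\tilde q=n(n+1)\wp+T^2+c$. Put $\delta=ff_0$ and $Q=Q_n(T^2+c)$.

\textbf{Step 1.} \emph{An invariant submodule.} For solutions $\psi$ of $\psi''=\tilde q\psi$ that are entire in $T$, define
\[
L_1\psi=f\psi(z_0),\qquad L_2\psi=(\tilde X\psi+h\psi)(z_0)=(h-h_0)\psi(z_0)+f_0\psi'(z_0).
\]
Since $\tilde X^2=Q$,
\begin{equation}\label{LX}
L_1\tilde X=fL_2-hL_1,\qquad L_2\tilde X=hL_2+\frac{Q-h^2}{f}L_1.
\end{equation}
Let $\mathcal K$ be the set of $\psi$ with $L_1\psi\equiv L_2\psi\equiv0\pmod\delta$. By \eqref{LX} it is invariant under $\tilde X$. By Lemma \ref{LameL} it is therefore invariant under the monodromy. For $z\notin\Lambda$, put
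\[
\mathcal N_z=\{(a,b)\in\C[T]^2:\ a\psi(z)+b\psi'(z)\equiv0\ (\mathrm{mod}\ \delta)\text{ for all }\psi\in\mathcal K\}.
\]
This module is doubly periodic in $z$. The vectors $(f,0)$ and $(h-h_0,f_0)$ have determinant $\delta$, and the Smith normal form shows that they are a basis of $\mathcal N_{z_0}$. Transport of initial values from $z_0$ to $z$ is an automorphism of $(\C[T]/\delta)^2$. Hence $\C[T]^2/\mathcal N_z\cong\C[T]^2/\mathcal N_{z_0}$ as $\C[T]$-modules. So $\mathcal N_z$ has codimension $4n$, and $\delta$ divides the determinant of any two of its elements.

\textbf{Step 2.} \emph{The gauge transformation.} The pairs with $\deg a\leq2n$ and $\deg b<2n$ form a space of dimension $4n+1$, which therefore meets every $\mathcal N_z$ nontrivially. At $z_0$ the intersection is the line through $(f,0)$. The linear conditions defining the intersection are meromorphic in $z\in\C$ and holomorphic at $z_0$. By Cramer's rule it is generically a line. Its generator $(a,b)$ with $a$ monic of degree $2n$ is meromorphic in $z$, and is holomorphic at $z_0$ with value $(f,0)$. By periodicity, $a$ and $b$ are elliptic.

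Write $y=a\psi+b\psi'$, $y'=a_1\psi+b_1\psi'$ and $y''=a_2\psi+b_2\psi'$. Thus $(a_1,b_1)=(a'+b\tilde q,\ a+b')$, and similarly for $(a_2,b_2)$. Both pairs lie in $\mathcal N_z$, by differentiation. Let $t(z)$ be the coefficient of $T^{2n-1}$ in $b$, and put $F=1-t^2$. Then $F(z_0)=1$ and $F'(z_0)=0$. The leading terms of the three pairs are
\[
(T^{2n},tT^{2n-1}),\qquad(tT^{2n+1},T^{2n}),\qquad(T^{2n+2},tT^{2n+1}).
\]
Divisibility by $\delta$ now gives
\[
ab_1-a_1b=F\delta,\qquad a_2b_1-a_1b_2=F\delta\,W,
\]
where $W$ is monic quadratic in $T$. Hence $y''=(F'/F)y'+Wy$. The function $y/\sqrt F$ solves an equation with potential $q=T^2+2TG+U$, where $G,U$ are elliptic and regular at $z_0$. The map $\psi\mapsto y/\sqrt F$ is bijective when $\delta(T)\neq0$. By Lemma \ref{gauge}, $q\in\mathcal P_c$.

\textbf{Step 3.} \emph{The data of $q$.} At $z_0$, the pair $(a_1,b_1)\in\mathcal N_{z_0}$ has $\deg a_1<2n$, and $b_1$ is monic of degree $2n$. So it equals $(h-h_0,f_0)$. Thus $y/\sqrt F$ has the initial values $L_1\psi,L_2\psi$ at $z_0$. By \eqref{MX}, the gauge transformation carries $\tilde X$ to $X_\Phi$. The first identity in \eqref{LX} then says that $\Phi(z_0)=f$ and $\frac12\Phi'(z_0)=h$. This proves (ii).

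(iii) The pairs $(f,h\bmod f)$, where $f$ has degree $e$ and a fixed leading coefficient and $f\mid Q-h^2$, form a variety of dimension $e$. Indeed, a root of $f$ of multiplicity $l$ contributes at most $l$ parameters. If it is not a zero of $Q$, it may move, but $h$ has only two possible jets there. If it is a zero of $Q$, it is fixed, and the jet of $h$ has $l$ coefficients. Generic $f$ give dimension exactly $e$. In particular, $\dim\mathcal M_c=2n$.

Fix weights and a vector $\bm$ allowed by (i), with $n_1\geq1$. There are finitely many choices. Consider the pairs $(q,\Phi)$ in which $q$ is a pencil with these weights, arbitrary positions and $A_i=2m_iT+\text{const}$, and $\Phi$ is $n$-normalized with $\tB=T^2+c$. These are algebraic conditions in a vector bundle over the configuration space of $E$, so the pairs form an algebraic variety $Z$. Form $(f,h)$ at $p_1$. By \eqref{f}, $f$ has degree $2n-2n_1$ and leading coefficient $C(n_1,m_1)$. By Lemma \ref{uniq}, the morphism $(q,\Phi)\mapsto(p_1,f,h\bmod f)$ is injective. Hence
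\[
\dim Z\leq1+2n-2n_1<2n.
\]
The map \eqref{data} is a morphism on the open part of $Z$ where $q$ is regular at $z_0$. So the pencils having a weight $\geq1$ have their data in a subvariety of $\mathcal M_c$ of dimension less than $2n$. For all other pencils the weights equal $\frac12$, and $n(n+1)=\kappa(\bm)=r/2$.
\end{proof}

\subsection{Correspondences of Higher Degree}

\begin{proof}[Proof of Theorem \ref{T4}]
\textbf{Step 1.} \emph{Symmetries.} For $n=2$, the function $\chi$ is odd, and
\begin{gather*}
\chi(z+\omega)=-\chi(z),\qquad\chi=z^{-1}+\wp(\omega)z+O(z^3),\\
\chi^2=\wp(z)+\wp(z-\omega)+\wp(\omega).
\end{gather*}
Also $\chi'(p)=\wp(p-\omega)-\wp(p)\neq0$. For $n=3$ we have $H_1'=-H_2H_3$, and cyclically.

In all cases $H_l$ is the logarithmic derivative of an elliptic function. For $n\leq2$ this function is a quotient of $\sigma$-functions, and for $n=3$ we have $H_1=(H_2-H_3)'/(H_2-H_3)$, and cyclically. The residues of $H_l$ are $\pm1$, with $+1$ at $p_1$, and the $n$ residue vectors are orthogonal.

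Let $\rho_l(z)=a_l-z$, where $a_1=p_1+p_2$ for $n=1$, $(a_1,a_2)=(p,p+\omega)$ for $n=2$, and $a_l=\omega_l/2$ for $n=3$. Then $\rho_l$ changes the sign of $H_l$, and preserves $U$ and the other $H_{l'}$. These reflections generate a group $\mathcal G\cong\{\pm1\}^n$ of automorphisms of $E$.

The $c_l$ are distinct, so the curve $V=\{T_l^2=\tB-c_l\}$ is smooth and irreducible. For $n=3$ it has genus one, by the Riemann--Hurwitz formula. Let $\rho_l$ act on $V$ by $T_l\mapsto-T_l$. Then $q(\rho z;\rho v)=q(z;v)$ for $\rho\in\mathcal G$, and $V/\mathcal G$ is the $\tB$-line.

\textbf{Step 2.} \emph{Apparentness.} It suffices to check \eqref{P} at $p_1$. Indeed, for $n\geq2$ the group $\mathcal G$ is transitive on the four points, and for $n=1$ the points play symmetric roles up to $T_1\mapsto-T_1$.

For $n=1$, write $\wp_i=\wp(p_1-p_i)$ and $H_1=x^{-1}+t+(\wp_3+\wp_4-\wp_2)x+\cdots$. Then $b_1=T_1+t/2$ and $b_2=b_1^2+\wp_3+\wp_4+c_1=b_1^2$.

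For $n=2$, put $t=T_1+T_2$ and $s=T_1-T_2$. Then $ts=4\chi'(p)$ and $t^2+s^2=4\tB+8\chi(p)^2$. We have $b_1=t$ and
\begin{align*}
b_2&=\tB+\wp(\omega)+2\chi(p)^2-s\chi(p),\\
b_3&=t\wp(\omega)+s\chi'(p)-4\chi(p)\chi'(p).
\end{align*}
So $P_1=t\bigl(t^2+s^2-4\tB-8\chi(p)^2\bigr)=0$.

For $n=3$, we have $b_1=\sum T_l$, $b_2=\tB$, $b_3=-2\sum e_lT_l$ and $b_4=3g_2$. Put $S=e_1T_2T_3+e_2T_3T_1+e_3T_1T_2$. Using $T_l^2=\tB-6e_l$, $\sum e_l=0$ and $\sum e_l^2=g_2/2$, we find
\[
(b_1^2-b_2)(b_1^2-9b_2)=-36g_2-48S,\qquad b_1b_3=6g_2+2S.
\]
So $P_{3/2}=(-36+144-108)g_2=0$.

The $T_l$ can be recovered from the residues of $q$, so $V$ is a family. Use $k=\sqrt{\tB}$ on the ends. They are given by $T_l=\epsilon_lk+O(1/k)$ with $\epsilon_l=\pm1$, and there $G=\frac12\sum\epsilon_lH_l$. Hence $d=2^n$ and $\sum m_i^2=n$, so
\[
\kappa(\bm)=n(n+2)-n=n(n+1).
\]

\textbf{Step 3.} \emph{A lower bound for $R$.} Fix a regular point $z_0$, and scale $\Phi$ so that its mean over $\mathcal Gz_0$ is $1$. This is possible because its leading term on an end is constant in $z$. By generic uniqueness, $\Phi(\rho z;\rho v)=\Phi(z;v)$. Now multiply $\Phi$ by the monic polynomial in $\tB$ of least degree $D$ that makes it regular on $V$. Then $\Phi\sim k^{2D}$ and $w\sim k^{2D+1}$ on every end. Being invariant, $Q$ is a polynomial of degree $2D+1$ in $\tB$.

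Write $M_j=\Delta_j+t_jX_\Phi$, where $t_j=(\lambda_j-\lambda_j^{-1})/(2w)$ is meromorphic on $V$. The group $\mathcal G$ preserves $\Delta_j^2$, and hence $t_j^2=(\Delta_j^2-1)/Q$. So $t_j\circ\rho=\pm t_j$. Since $\int_{\ell_j}H_l\in2\pi i\Z$, the asymptotic formula $\lambda_j\sim\exp(k\omega_j+\int_{\ell_j}G)$ is the same on all ends. Letting $k\omega_j\to+\infty$ shows that the sign is $+$. Thus $t_j$ is a meromorphic function of $\tB$. The product $t_j\Phi$ is holomorphic on $V$. A pole of $t_j$ at $\tB_0$ would therefore make $\Phi/(\tB-\tB_0)$ regular, contradicting the minimality of $D$. So $Q$ divides $\Delta_j^2-1$ for $j=1,2$, and
\[
R\geq2^n(2D+1).
\]

We claim that $D\geq n$. At $p_1$, Lemma \ref{loc} gives $f\sim C(\frac n2,m)k^{2D-n}$ with $m=\frac12\sum\epsilon_l$. Since $f$ is regular, $2D\geq n$. Two cases remain to be excluded.
\begin{itemize}
\item If $(n,D)=(2,1)$, then $f$ is constant. This contradicts $C(1,1)\neq C(1,0)$.
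\item If $(n,D)=(3,2)$, then $f=O(k)$. Decomposing $f$ under $\mathcal G$ shows that it is an affine function of $T_1,T_2,T_3$. So its leading coefficient on the end $(+,+,+)$ is the sum of those on the three ends with one minus sign. This means $C(\frac32,\frac32)=3C(\frac32,\frac12)$, contradicting \eqref{C}.
\end{itemize}
Hence $R\geq(2n+1)d$, so $R^2>4d^2\bar\kappa$. By Theorem \ref{T1}, $V$ is monodromy equivalent to \eqref{Lame}$_n$.

\textbf{Step 4.} \emph{The Lam\'e parameter.} By the identities of Step 1, together with $4\wp(2z)=\sum\wp(z-p_i)$ for $n=3$, the function $U-G'-G^2$ is a linear combination of the $\wp(z-p_i)$. So $\gamma=0$ in \eqref{gamma}. Also $\int_{\ell_j}G\in\pi i\Z$. Therefore
\[
\lambda_j^2=\exp\bigl(2k\omega_j-n(n+1)\eta_j/k+O(k^{-2})\bigr),\qquad j=1,2.
\]
By \eqref{Lameinf}, the same formula holds with $\tilde k\circ\pi=k+O(1)$ in place of $k$. Since $\tau\notin\mathbb R$, this forces $\tilde k\circ\pi=k+O(k^{-2})$. The Lam\'e parameter thus differs from the $\tB$ in \eqref{four} by a regular function tending to zero on every end, so the two coincide.
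\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The listed families are monodromy equivalent to \eqref{Lame}$_1$ by Theorems \ref{T2} and \ref{T4}. Conversely, by Theorem \ref{T3}(i) the weights of an equivalent family are $1$ or $\frac12$. If the weight $1$ occurs, then either $r=1$ and the equation is a translate of \eqref{Lame}$_1$, or Theorem \ref{T2} applies. Otherwise $\kappa(\bm)=2$ gives $r=4$. After relabelling, one end is $\bm=\frac12(1,1,-1,-1)$, and Theorem \ref{T3}(i) gives $p_1+p_2=p_3+p_4$ in $E$. The family \eqref{four} with $n=1$ has the same end. By Lemma \ref{ends}, the two families coincide.
\end{proof}

\end{document}
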